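\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\mb}{\mathbb}
\renewcommand{\bar}{\overline}
\renewcommand{\Re}{\textnormal{Re}}
\renewcommand{\pmod}[1]{\ (\mathrm{mod}\ #1)}

\begin{document}
\title[The square-free discrepancy theorem]{An elementary proof of the square-free Erd\H{o}s discrepancy theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Klurman, Mangerel, Pohoata and Ter\"av\"ainen proved that
\[
\limsup_{x\to\infty}\Big|\sum_{n\leq x}\mu^2(n)g(n)\Big|=\infty
\]
for every multiplicative $g:\mb{N}\to\{-1,+1\}$. Their proof and a later one by Aymone both depend on Tao's theorem on two-point correlations. We give a one-page proof that uses only the Chinese remainder theorem, a union bound and the pigeonhole principle. It also yields a rate of growth, and it applies to the $r$-free integers for every $r\geq 2$.

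Combining the same idea with Bessel's inequality, we obtain short proofs of the two theorems of those authors on Ruzsa's problems about completely multiplicative functions with $\sum_{n\leq x}f(n)=cx+O(1)$.
\end{abstract}

\maketitle

\section{Introduction}

How small can the partial sums of a multiplicative function be? This question lies at the centre of the Erd\H{o}s discrepancy problem. In solving that problem, Tao \cite{tao_edp} showed that no completely multiplicative function of modulus one has bounded partial sums. The deepest ingredient of his argument is the logarithmically averaged two-point Elliott conjecture \cite{tao}, whose proof rests on the Matom\"aki--Radziwi{\l}{\l} theory of short sums and on the entropy decrement argument.

Aymone conjectured, in the preprint version of \cite{Ayo}, that the sums of a $\pm1$-valued multiplicative function over the square-free integers are always unbounded. This was confirmed by Klurman, Mangerel, Pohoata and Ter\"av\"ainen \cite[Theorem 1.1]{KMPT}.

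\begin{theorem}[Square-free discrepancy theorem]\label{thm_sf}
If $g:\mb{N}\to\{-1,+1\}$ is multiplicative, then
\[
\limsup_{x\to\infty}\Big|\sum_{n\leq x}\mu^2(n)g(n)\Big|=\infty.
\]
\end{theorem}

A second proof appears in the published version of \cite{Ayo}. These are the only two proofs that we know of, and both start from \cite{tao}. The main purpose of this paper is to prove Theorem \ref{thm_sf} from first principles, with no use of correlations, characters or $L$-functions. Our argument is effective and gives the following.

\begin{cor}[Rate of growth]\label{cor_rate}
Let $g$ be as in Theorem \ref{thm_sf}.\\
a) For all large $x$ we have, uniformly in $g$,
\[
\max_{y\leq x}\Big|\sum_{n\leq y}\mu^2(n)g(n)\Big|\gg\frac{\log\log x}{\log\log\log x}.
\]
b) There is an absolute constant $\eta>0$ such that
\[
\sum_{n\leq x}\mu^2(n)g(n)=\Omega\big((\log x)^{\eta/\log\log\log x}\big).
\]
\end{cor}

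Part b) also uses a theorem of Nikolov and Talwar \cite{NT}. Both bounds are far from the $\Omega(x^{1/4-\varepsilon})$ conjectured in \cite{Ayo}.

The method also shortens the proofs of the other two theorems of \cite{KMPT}, which address problems of Ruzsa.

\begin{theorem}[{\cite[Theorem 1.3]{KMPT}}]\label{thm_mean}
Let $f:\mb{N}\to\mb{C}$ be completely multiplicative. Then $\sum_{n\leq x}f(n)=cx+O(1)$ for some $c\neq0$ if and only if, for some finite set $S$ of primes, $|f(p)|<1$ on $S$ and $f(p)=1$ outside $S$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.4]{KMPT}}]\label{thm_bdd}
Let $f:\mb{N}\to\mb{C}$ be completely multiplicative, with
\begin{equation}\label{eq_thin}
\sum_p\frac{1-|f(p)|}{p}<\infty.
\end{equation}
Then $\sum_{n\leq x}f(n)=O(1)$ if and only if, for some non-principal Dirichlet character $\chi$, some $t\in\mb{R}$ and some finite set $S$ of primes, $|f(p)|<1$ on $S$ and $f(p)=\chi(p)p^{it}$ outside $S$.
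\end{theorem}

\begin{remark}
Theorem \ref{thm_bdd} contains Tao's result for completely multiplicative functions of modulus one. For this theorem alone we still use \cite{tao}, in the same way as \cite{KMPT} does, and the simplification concerns the steps that follow. We do not revisit the $\Omega$-estimates obtained in \cite{KMPT} for functions that agree with a character at all but finitely many primes.
\end{remark}

\subsection{Proof ideas}

Suppose that $f=\mu^2g$ has bounded partial sums. Both earlier proofs first deduce from \cite{tao} that $f$ pretends to be a real character $\chi$. In \cite{KMPT}, the ``rotation trick'' then gives $f(p)=\chi(p)$ for all but finitely many $p$. That case is excluded by playing the critical zeros of $\zeta(s)$ against a zero density estimate for $L(s,\chi)$. In \cite{Ayo}, the variance of short sums of $f$ is instead evaluated by Klurman's correlation formulas \cite{klu}, following \cite{klu_man}, and analyzed in four cases.

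We never determine the structure of $g$. We choose an interval $(N,N+H]$ whose square-free elements are the numbers $N+b$ with $b$ in a prescribed set $B$, and we divide this interval by a square-free number $d\leq H$. If $N$ is suitably chosen, the sum of $f$ over $(N/d,(N+H)/d]$ equals
\[
\pm\sum_{b\in B,\ d\mid b}f(N+b).
\]
Now take $H=p_1\cdots p_k$ and $B=\{H/p_1,\ldots,H/p_k\}$. Then \emph{every} subset of $B$ is cut out by a condition $d\mid b$. We may therefore look at the $k$ signs $f(N+b)$ first, and afterwards choose $d$ so as to keep only those in the majority.

Two ingredients have antecedents. The study of prescribed patterns of square-free numbers goes back to Mirsky \cite{mirsky}, and intervals like ours are constructed in the proof of \cite[Proposition 4.1]{KMPT}. The encoding of set systems by divisibility was used by Alon and Kalai, and then by Nikolov and Talwar, to bound the hereditary discrepancy of homogeneous progressions from below; see \cite{NT}. Our contribution is the link between the two, Lemma \ref{le_dilate}, which shows that the partial sums of $f$ control this hereditary discrepancy on the square-free integers.

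For Theorems \ref{thm_mean} and \ref{thm_bdd}, high powers of primes with $|f(p)|<1$ take over the role of squares, and the same argument shows that there are only finitely many such primes. For a prime with $|f(p)|=1$, we apply Bessel's inequality to the partial sums at the frequencies $1/(qp^k)$, where $q$ is the conductor of the relevant character. This is a Fourier-side relative of the second moment arguments in \cite{tao_edp} and \cite{klu_man}. These two steps replace the concentration inequality, the rotation trick and the digit analysis of \cite{KMPT}.

\subsection{Notation}

We write $M_f(x):=\sum_{n\leq x}f(n)$, $L(s,f):=\sum_{n\geq 1}f(n)n^{-s}$, $e(\alpha):=e^{2\pi i\alpha}$ and $[H]:=\{1,\ldots,H\}$. The letters $p$ and $\ell$ denote primes, and $F=\Omega(G)$ means that $F$ is not $o(G)$. For functions with values in the closed unit disc $\mb{U}$, the Granville--Soundararajan distance is
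\[
\mb{D}(f,g;x):=\Big(\sum_{p\leq x}\frac{1-\Re(f(p)\bar{g(p)})}{p}\Big)^{1/2}.
\]
It obeys the triangle inequality, and it appears only in Section \ref{sec_ruzsa}.

\section{Proof of Theorem \ref{thm_sf}}\label{sec_sf}

In this section $g:\mb{N}\to\{-1,+1\}$ is multiplicative and $f=\mu^2g$.

\begin{lemma}[Prescribing the square-free numbers in an interval]\label{le_pattern}
Let $H\geq2$, and let $B\subseteq[H]$ consist of square-free integers. Then there is a multiple $N\geq0$ of $(H!)^2$ such that
\begin{enumerate}[(i)]
\item if $b\in B$, then $N+b$ is square-free;
\item if $b\in[H]\setminus B$, then $N+b$ is divisible by the square of a prime $\ell_b>H$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose distinct primes $\ell_b>H$ for $b\in[H]\setminus B$, and put $Q:=H!\prod_b\ell_b$. By the Chinese remainder theorem there is $0\leq a<Q^2$ with
\[
a\equiv0\pmod{(H!)^2},\qquad a\equiv-b\pmod{\ell_b^2}\quad\text{for all }b\in[H]\setminus B.
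\]
Let $T:=(3HQ)^2$. Each of the numbers $N=a+jQ^2$ with $0\leq j<T$ is a multiple of $(H!)^2$, satisfies (ii), and has $N+H\leq TQ^2$.

Fix $b\in B$. If $p\leq H$, then $N+b\equiv b\not\equiv0\pmod{p^2}$. If $p=\ell_{b'}$, then $N+b\equiv b-b'\not\equiv0\pmod{p}$. Any other prime $p$ is odd, exceeds $H$ and is coprime to $Q$. Its square divides $N+b$ for at most $T/p^2+1$ values of $j$, and for none if $p>Q\sqrt T$. Since
\[
\sum_{\substack{m>H\\ m\text{ odd}}}\frac1{m^2}\leq\frac12\sum_{\substack{m>H\\ m\text{ odd}}}\Big(\frac1{m-1}-\frac1{m+1}\Big)\leq\frac1{2H},
\]
the number of $j$ for which (i) fails is at most
\[
H\Big(\frac{T}{2H}+Q\sqrt T\Big)=\frac T2+\frac T3<T.\qedhere
\]
\end{proof}

\begin{lemma}[Dividing the interval]\label{le_dilate}
Let $H,B,N$ be as in Lemma \ref{le_pattern}. For every square-free $d\leq H$,
\begin{equation}\label{eq_dilate}
\sum_{\substack{b\in B\\ d\mid b}}f(N+b)=f(d)\Big(M_f\Big(\frac{N+H}{d}\Big)-M_f\Big(\frac Nd\Big)\Big).
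\end{equation}
\end{lemma}

\begin{proof}
As $d\mid N$, the integers in $(N/d,(N+H)/d]$ are the numbers $m=(N+b)/d$ with $b\in[H]$ and $d\mid b$. If $b\notin B$, then $\ell_b^2\mid m$ because $\ell_b>d$, so $f(m)=0$. If $b\in B$, then $dm=N+b$ is square-free, so $(d,m)=1$ and $f(d)f(m)=f(N+b)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_sf}]
Let $p_1,\ldots,p_k$ be the first $k$ primes, and apply Lemma \ref{le_pattern} with
\[
H=p_1\cdots p_k,\qquad B=\{H/p_1,\ldots,H/p_k\}.
\]
Each $f(N+H/p_i)$ is $\pm1$, so there is a set $J\subseteq[k]$ of at least $k/2$ indices for which these values agree. Put $d:=\prod_{i\in[k]\setminus J}p_i$. Then $d$ divides $H/p_i$ exactly when $i\in J$, so the left-hand side of \eqref{eq_dilate} is $\pm|J|$. Hence
\begin{equation}\label{eq_final}
\max_{y\leq N+H}|M_f(y)|\geq\frac k4.
\end{equation}
Since $k$ is arbitrary, the theorem follows.
\end{proof}

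\begin{remark}
Let $r\geq2$. If $\ell_b$ is replaced by $\ell_b^r$ in the definitions of $Q$ and $a$, the same proof shows that $g(n)1_{n\text{ is }r\text{-free}}$ has unbounded partial sums. For $r\geq3$, this is treated in \cite{Ayo} when $g$ is completely multiplicative (in detail for $r=3$), and the case of general multiplicative $g$ is left open there.
\end{remark}

\begin{proof}[Proof of Corollary \ref{cor_rate}]
In Lemma \ref{le_pattern} we can take the $\ell_b$ among the first $2H$ primes. Chebyshev's bounds then give $\log Q\ll H\log H$, so for large $H$ we have
\[
N+H\leq9H^2Q^4\leq\exp(H^2).
\]
In \eqref{eq_final} we have $\log H\ll k\log k$. Part a) follows on taking the largest $k$ for which $\exp(H^2)\leq x$.

For b) we use \cite[Theorem 1.2]{NT}, which states the following. There is a constant $\eta_0>0$ such that, for infinitely many $H$, some set $B\subseteq[H]$ of square-free integers satisfies
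\[
\max_{d\geq1}\Big|\sum_{b\in B,\ d\mid b}\epsilon_b\Big|\geq H^{\eta_0/\log\log H}\quad\text{for all }(\epsilon_b)\in\{-1,+1\}^B.
\]
Take $\epsilon_b=f(N+b)$. A maximizing $d$ divides an element of $B$, so Lemma \ref{le_dilate} applies to it. With $x=\exp(H^2)$ we obtain
\[
\max_{y\leq x}|M_f(y)|\geq\tfrac12(\log x)^{\eta_0/(2\log\log\log x)}.
\]
The right-hand side is eventually increasing and tends to infinity, so b) holds with $\eta=\eta_0/2$.
\end{proof}

\section{Proofs of Theorems \ref{thm_mean} and \ref{thm_bdd}}\label{sec_ruzsa}

We prove the two theorems together. The first two subsections follow standard lines (compare \cite[Sections 2.1 and 2.2]{KMPT}), and the new arguments are in the last two.

\subsection{The if direction}

Suppose that $|f(p)|<1$ on a finite set $S$ and $f(p)=\chi(p)p^{it}$ elsewhere, where either $\chi=1$ and $t=0$, or $\chi$ is non-principal. Let $\chi'$ be the product of $\chi$ and the principal character modulo $\prod_{p\in S}p$. Then
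\[
\sum_{m\leq y}\chi'(m)m^{it}=\kappa y+O(1)\qquad(y>0),
\]
with $\kappa>0$ in the first case and $\kappa=0$ in the second. The first case is clear. In the second, for $y\geq1$ the sum equals $M_{\chi'}(y)y^{it}-it\int_1^yM_{\chi'}(u)u^{it-1}\,du$. The periodic function $M_{\chi'}$ is a constant plus a function with bounded antiderivative. Each part contributes $O(1)$, the latter after an integration by parts.

Let $\mathcal{S}$ be the set of positive integers with all prime factors in $S$. Since $\sum_{d\in\mathcal{S}}|f(d)|<\infty$, we obtain
\[
M_f(x)=\sum_{d\in\mathcal{S}}f(d)\sum_{m\leq x/d}\chi'(m)m^{it}=\kappa x\prod_{p\in S}\Big(1-\frac{f(p)}p\Big)^{-1}+O(1),
\]
which proves the ``if'' direction of both theorems.

\subsection{Reduction to pretentious functions}

From now on $f$ is completely multiplicative,
\begin{equation}\label{eq_hyp}
|M_f(x)-cx|\leq C\qquad\text{for all }x\geq0,
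\end{equation}
and either $c\neq0$, or $c=0$ and \eqref{eq_thin} holds. By \eqref{eq_hyp} the function $f$ is bounded, and as $f(n^k)=f(n)^k$ it takes values in $\mb{U}$.

For completely multiplicative $h:\mb{N}\to\mb{U}$ and $\sigma>1$, the Euler product gives
\begin{equation}\label{eq_euler}
\frac{|L(\sigma,h)|}{\zeta(\sigma)}\asymp\exp\Big(-\sum_p\frac{1-\Re(h(p))}{p^\sigma}\Big).
\end{equation}
As $\sigma\to1^+$, this ratio stays bounded away from zero if $\mb{D}(h,1;\infty)<\infty$, and tends to zero otherwise.

\begin{lemma}[The size of $f$ on progressions]\label{le_size}
Assume \eqref{eq_thin}. There is $w\in\mb{N}$ such that, for all coprime $a,Q\in\mb{N}$ with $w!\mid Q$,
\[
\liminf_{T\to\infty}\frac1T\sum_{0\leq j<T}|f(a+jQ)|\geq\frac12.
\]
\end{lemma}

\begin{proof}
Choose $w$ with $\sum_{p>w}(1-|f(p)|)/(p-1)\leq1/2$, and sum the inequality
\[
1-|f(n)|\leq\sum_{p^\nu\mid n,\ \nu\geq1}(1-|f(p)|)
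\]
over $n=a+jQ$, $0\leq j<T$. A prime power $p^\nu$ divides none of these numbers if $p\mid Q$, and at most $T/p^\nu+1$ of them otherwise. There are $o(T)$ prime powers up to $a+TQ$, so the total is at most $T/2+o(T)$.
\end{proof}

When $c=0$ we need two published results. The first is the following case of \cite[Theorem 1.3]{tao}. Let $h\neq h'$ be positive integers, let $\varepsilon>0$, and let $A$ be large enough in terms of $h,h',\varepsilon$. If $x\geq A$ and a multiplicative $f:\mb{N}\to\mb{U}$ satisfies
\begin{equation}\label{eq_corr}
\Big|\sum_{1<n\leq x}\frac{f(n+h)\bar{f(n+h')}}{n}\Big|>\varepsilon\log x,
\end{equation}
then $\mb{D}(f,\chi(n)n^{it};x)^2\leq A$ for some character $\chi$ of modulus at most $A$ and some $|t|\leq Ax$. The second is the Vinogradov--Korobov bound for a fixed Dirichlet character $\psi$,
\begin{equation}\label{eq_VK}
L(\sigma+iu,\psi)\ll_\psi|u|^{-1}+(\log(|u|+2))^{2/3}\qquad(\sigma>1,\ u\neq0).
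\end{equation}
It follows, for instance, from the bound for Hurwitz zeta functions in \cite[Theorem 1]{ford} and the Phragm\'en--Lindel\"of principle.

\begin{lemma}[Finding the character]\label{le_pret}
There are a primitive character $\chi$ and $t\in\mb{R}$ with $\mb{D}(f,\chi(n)n^{it};\infty)<\infty$. If $c\neq0$, we may take $\chi=1$ and $t=0$. If $c=0$, then $\chi$ is non-principal.
\end{lemma}

\begin{proof}
Partial summation gives $L(\sigma,f)=c\zeta(\sigma)+O(1)$ for $1<\sigma\leq2$, so the case $c\neq0$ follows from \eqref{eq_euler}.

Let $c=0$. By Lemma \ref{le_size} and Cauchy--Schwarz, $|f|^2$ has positive lower mean value. Hence $\sum_{n\leq x}|f(n)|^2/n\geq\delta\log x$ for some $\delta>0$ and all large $x$. Fix an integer $H\geq(4C^2+2)/\delta$ and expand the square in
\[
\sum_{1<n\leq x}\frac1n\Big|\sum_{h\in[H]}f(n+h)\Big|^2\leq4C^2\log x.
\]
The diagonal contributes at least $(4C^2+2)\log x-O_H(1)$. So for each large $x$, \eqref{eq_corr} holds with $\varepsilon=H^{-2}$ for some distinct $h,h'\in[H]$. Taking $x_j=\exp(2^j)$, we find a constant $A$ such that for all large $j$
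\[
\mb{D}(f,\chi_j(n)n^{it_j};x_j)^2\leq A,
\]
where $\chi_j$ has modulus at most $A$ and $|t_j|\leq Ax_j$.

The passage to a single pair $(\chi,t)$ is due to Elliott (see \cite[Lemma 2.3]{klu_man}), and we include an argument. Put $\psi_j=\chi_j\bar{\chi_{j+1}}$ and $u_j=t_{j+1}-t_j$. The triangle inequality gives $\mb{D}(\psi_j,n^{iu_j};x_j)^2\leq4A$. By the Euler product and Mertens' estimates,
\[
|L(1+2^{-j}+iu_j,\psi_j)|\asymp2^j\exp\big(-\mb{D}(\psi_j,n^{iu_j};x_j)^2\big)\gg_A2^j.
\]
Since $\log(|u_j|+2)\ll_A2^j$, the bound \eqref{eq_VK} forces $u_j\ll_A2^{-j}$ for large $j$. Thus $t_j$ converges to some $t$. Passing to a subsequence on which $\chi_j$ is a fixed character $\chi$, we get $\mb{D}(f,\chi(n)n^{it};y)^2\leq A$ for each fixed $y$, and so also for $y=\infty$. Replacing $\chi$ by the primitive character that induces it keeps the distance finite.

Finally, $L(\sigma+it,f)=O(1)$ as $\sigma\to1^+$ by partial summation, so \eqref{eq_euler} rules out $\chi=1$.
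\end{proof}

\subsection{The primes with \texorpdfstring{$|f(p)|<1$}{|f(p)|<1}}

Here we reuse the idea of Section \ref{sec_sf}. This step does not depend on Lemma \ref{le_pret}.

\begin{prop}\label{prop_small}
Only finitely many primes satisfy $|f(p)|<1$.
\end{prop}

\begin{proof}
Suppose that there are infinitely many. Given $H$ and $B\subseteq[H]$, we can then choose distinct primes $\ell_b>H$ for $b\in[H]\setminus B$, and an exponent $\nu\geq1$, such that $|f(\ell_b)|^\nu\leq1/H$ for all these $b$. Let $\mathcal{A}$ be the arithmetic progression of those $N\geq0$ for which
\[
(H!)^2\mid N\qquad\text{and}\qquad\ell_b^\nu\mid N+b\quad\text{for all }b\in[H]\setminus B.
\]
For $N\in\mathcal{A}$ and $b\in[H]\setminus B$ we have $|f(N+b)|\leq1/H$. By complete multiplicativity, for every $d\in[H]$,
\begin{equation}\label{eq_dilate2}
\Big|\sum_{\substack{b\in B\\ d\mid b}}f(N+b)-f(d)\Big(M_f\Big(\frac{N+H}d\Big)-M_f\Big(\frac Nd\Big)\Big)\Big|\leq1.
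\end{equation}
If $c\neq0$, take $B=\emptyset$ and $d=1$. Then \eqref{eq_hyp} gives $|c|H\leq2C+1$, which is false for large $H$.

Now let $c=0$ and $k\geq1$, and let $w$ be as in Lemma \ref{le_size}. By \eqref{eq_thin} there are distinct primes $p_1,\ldots,p_k>w$ with $|f(p_i)|\geq2^{-1/k}$. Take $H=p_1\cdots p_k$ and $B=\{H/p_1,\ldots,H/p_k\}$. As $d$ ranges over the divisors of $H$, \eqref{eq_dilate2} shows that every subsum of $\sum_{b\in B}f(N+b)$ has modulus at most $2C+1$. Sorting the terms by the signs of their real and imaginary parts, we get
\begin{equation}\label{eq_abs}
\sum_{b\in B}|f(N+b)|\leq4(2C+1)\qquad\text{for all }N\in\mathcal{A}.
\end{equation}
On the other hand, $|f(N+b)|\geq\frac12|f(N/b+1)|$ for $b\in B$. As $N$ runs over $\mathcal{A}$, the number $N/b+1$ runs over a progression with difference $b^{-1}(H!)^2\prod_{b'}\ell_{b'}^\nu$, which is a multiple of $w!$. Its terms are coprime to this difference, since $N/b+1\equiv1\pmod{H!}$ and $N+b\equiv b-b'\not\equiv0\pmod{\ell_{b'}}$. Averaging \eqref{eq_abs} over $N$ and using Lemma \ref{le_size}, we get $k/4\leq4(2C+1)$, which is false for large $k$.
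\end{proof}

\subsection{The primes with \texorpdfstring{$|f(p)|=1$}{|f(p)|=1}}

For a character $\psi$ modulo $R$, let $\tau(\psi)=\sum_{a\in[R]}\psi(a)e(a/R)$. If $\psi$ is induced by the primitive character $\chi$ modulo $q$, then
\begin{equation}\label{eq_gauss}
\tau(\psi)=\mu(R/q)\chi(R/q)\tau(\chi),\qquad|\tau(\chi)|=\sqrt q;
\end{equation}
see \cite[Theorems 9.7 and 9.10]{MV}. Below we use the classical expansion of additive characters in terms of Gauss sums, together with zeta function weights as in \cite[Section 4]{tao_edp}.

\begin{prop}[An application of Bessel's inequality]\label{prop_unit}
Let $\chi$ and $t$ be as in Lemma \ref{le_pret}. If $|f(p)|=1$, then $f(p)=\chi(p)p^{it}$.
\end{prop}

\begin{proof}
Let $q$ be the conductor of $\chi$, and put $z=f(p)p^{-it}$ and $s=\sigma+it$. For $k\geq1$ define
\[
\alpha_k:=\frac1{qp^k},\qquad F_k:=\sum_{n\geq1}\frac{f(n)e(n\alpha_k)}{n^s}.
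\]
All asymptotic notation refers to $\sigma\to1^+$, with the other parameters fixed. By \eqref{eq_euler}, $|L(s,f\bar\chi)|\geq\delta\zeta(\sigma)$ for some $\delta>0$. If $\psi$ is a character not induced by $\chi$, then $\mb{D}(\psi,\chi;\infty)=\infty$ by Dirichlet's theorem. The triangle inequality and \eqref{eq_euler} then give $L(s,f\bar\psi)=o(\zeta(\sigma))$.

Write $n=dm$ with $d=(n,qp^k)$, so that $m$ is coprime to $R=qp^k/d$. Expanding $e(m/R)$ in characters modulo $R$, we find
\[
F_k=\sum_{dR=qp^k}\frac{f(d)}{d^s\varphi(R)}\sum_{\psi\pmod R}\tau(\psi)L(s,f\bar\psi).
\]
Up to $o(\zeta(\sigma))$, only the characters induced by $\chi$ contribute, and by \eqref{eq_gauss} only those with $R=q$ or $R=qp$. Therefore
\begin{align}
F_k&=\tau(\chi)L(s,f\bar\chi)\Big(\frac zp\Big)^{k-1}\Big(\frac{z}{p\varphi(q)}-\frac{\chi(p)}{\varphi(qp)}\Big(1-\frac{z\bar\chi(p)}p\Big)\Big)+o(\zeta(\sigma))\nonumber\\
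&=\tau(\chi)L(s,f\bar\chi)\Big(\frac zp\Big)^{k-1}\frac{z-\chi(p)}{\varphi(qp)}+o(\zeta(\sigma)),\label{eq_Fk}
\end{align}
where the second line is checked separately for $p\mid q$ and $p\nmid q$.

Let $E(n)=M_f(n)-cn$, so that $f(n)=c+E(n)-E(n-1)$. For $\alpha\notin\mb{Z}$, partial summation gives
\begin{equation}\label{eq_orth}
\sum_{n\geq1}e(n\alpha)n^{-s}=O(1).
\end{equation}
Since also $(n+1)^{-s}=n^{-s}+O(n^{-2})$, we have
\[
F_k=(1-e(\alpha_k))\sum_{n\geq1}\frac{E(n)e(n\alpha_k)}{n^s}+O(1).
\]
Compare this with \eqref{eq_Fk}, using $|z|=1$, $|\tau(\chi)|\geq1$, $\varphi(qp)\leq qp$ and $|1-e(\alpha_k)|\leq2\pi/(qp^k)$. The powers of $p$ cancel, leaving
\begin{equation}\label{eq_coeff}
\frac1{\zeta(\sigma)}\Big|\sum_{n\geq1}\frac{E(n)e(n\alpha_k)}{n^s}\Big|\geq\frac{\delta}{2\pi}|z-\chi(p)|-o(1).
\end{equation}

Fix $K$, and give $\mb{N}$ the probability weights $n^{-\sigma}/\zeta(\sigma)$. In the resulting $L^2$ space, $E(n)n^{-it}$ has norm at most $C$. By \eqref{eq_orth}, the Gram matrix of the functions $e(-n\alpha_k)$, $k\in[K]$, tends to the identity. So by Bessel's inequality, the squares of the left-hand sides of \eqref{eq_coeff} for $k\in[K]$ sum to at most $C^2+o(1)$. Letting $\sigma\to1^+$, we obtain
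\[
K\delta^2|z-\chi(p)|^2\leq4\pi^2C^2.
\]
As $K$ is arbitrary, $z=\chi(p)$.
\end{proof}

\begin{proof}[Only if direction of Theorems \ref{thm_mean} and \ref{thm_bdd}]
Take $\chi$ and $t$ from Lemma \ref{le_pret}, and let $S=\{p:|f(p)|<1\}$. This set is finite by Proposition \ref{prop_small}, and $f(p)=\chi(p)p^{it}$ outside it by Proposition \ref{prop_unit}.
\end{proof}

\end{document}
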